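\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Prob}{Prob}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\OO{\mathcal{O}}
\newcommand\HH{\mathcal{H}}

\title{Finiteness of non-constant maps in abelian towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Motivated by Javanpeykar's finiteness theorems for maps to hyperbolic surfaces, we prove that the abelian \'etale covers of a fixed variety, taken all together, have only finitely many non-constant maps to a general hypersurface of large degree or to a variety with ample cotangent bundle. The target may have any dimension, and the ground field is any field of characteristic zero.
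\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective surface over a finitely generated subfield $K$ of $\CC$ which is Brody hyperbolic, i.e., such that $X(\CC)$ contains no entire curve. Javanpeykar proved that a fixed variety $V$ over $K$ has only finitely many non-constant rational maps to $X$ over $K$ \cite[Theorem~1.1]{Jav}. In this note we replace $V$ by an infinite tower of covers. The idea is to put the maps from all levels of the tower into one compact space, and to use potential theory to prevent them from accumulating.

Our conventions are as follows. Fields have characteristic zero, and varieties are geometrically integral and quasi-projective. An \emph{abelian tower} $V_\infty$ over a field $L$ is a sequence of finite \'etale morphisms of varieties $\cdots\to V_1\to V_0=V$ such that each $V_n\to V$ becomes an abelian Galois cover over $\overline L$. As $V$ need not be projective, ramification along a fixed divisor is allowed. A \emph{rational map} $V_\infty\dashrightarrow X_L$ is a point of $X$ over the field $L(V_\infty)=\bigcup_n L(V_n)$. It is \emph{non-constant} if it does not lie in $X(L)$.

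Our first result concerns general hypersurfaces of large degree. Here ``general'' refers to a dense open subscheme, defined over $\mathbb Q$, of the space of hypersurfaces.

\begin{theorem}\label{thm:hyp}
For every $N\geq2$ there is an integer $d_0$ with the following property. Let $X\subset\PP^N_K$ be a general hypersurface of degree $d\geq d_0$ over a field $K$. Then, for every extension $L/K$ and every abelian tower $V_\infty$ over $L$, the set of non-constant rational maps $V_\infty\dashrightarrow X_L$ is finite.
\end{theorem}

For example, the Fermat curves are abelian covers of $\PP^1$ branched over three points. Thus only finitely many curves on $X_{\overline K}$ are dominated by a Fermat curve of any degree.

The next result extends \cite[Theorem~1.2]{Jav} to towers, in all dimensions. For a single variety $V$, finiteness goes back to Noguchi and Sunada \cite{NS}.

\begin{theorem}\label{thm:omega}
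Let $X$ be a smooth projective variety over a field $K$ with $\Omega^1_X$ ample. Then, for every extension $L/K$ and every abelian tower $V_\infty$ over $L$, the set of non-constant rational maps $V_\infty\dashrightarrow X_L$ is finite.
\end{theorem}

One cannot replace ``abelian'' by ``metabelian''. Indeed, the points $(t^{1/(5n)},(1-t^{1/n})^{1/5})$ of the curve $x^5+y^5=1$ are all defined over a metabelian extension of $\CC(t)$ unramified outside $0,1,\infty$. Nor can the branch locus vary, as the points $(t+n,\sqrt{p(t+n)})$ of a hyperelliptic curve $y^2=p(x)$ show.

Our third result allows the maps to move in families, as they do on a product of curves. Finiteness then requires a hypothesis on the ground field.

\begin{theorem}\label{thm:product}
Let $X$ be a projective variety over a field $K$. Assume that $X_{\overline K}$ has a finite morphism to a product of varieties, each as in Theorem \ref{thm:hyp} or Theorem \ref{thm:omega}. Let $V_\infty$ be an abelian tower over an extension $L/K$. Then there is an $n$ such that all rational maps $V_\infty\dashrightarrow X_L$ come from $V_n$. If $X$ is a surface and $L$ is finitely generated over $\mathbb Q$, then only finitely many of them are non-constant.
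\end{theorem}

Proofs of the Bombieri--Lang conjecture were recently announced by Alp\"oge and a collaborator, and by OpenAI; see \cite[\S1]{GHX}. That conjecture concerns one level of a tower at a time, as the field $L(V_\infty)$ is in general not finitely generated. We do not use these announcements.

The closest earlier work we know is that of Dolce and Tropeano \cite{DT}. They prove that Mordell--Weil groups modulo the trace have finite rank in abelian towers, and they deduce Mordell's conjecture for non-isotrivial curves in such towers. In view of this we claim no novelty when $X$ is a curve. Their method passes through abelian varieties, whereas the hypersurfaces in Theorem \ref{thm:hyp} are simply connected for $N\geq3$.

We deduce the above results from two technical theorems. The first holds for all Brody hyperbolic varieties, and places no restriction on ramification.

\begin{theorem}\label{thm:degree}
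Let $X\subset\PP^N_\CC$ be a Brody hyperbolic projective variety cut out by equations of degree at most $\delta$, where $N,\delta\geq2$. Let $D$ be a smooth projective curve and let $G$ be a finite abelian group of automorphisms of $D$. Then every non-constant morphism $f:D\to X$ satisfies
\[
\deg f^*\OO(1)\geq \frac{|G|}{2N\delta}.
\]
\end{theorem}

To state the second, let $X^{[k]}_0$ be the reduced projective scheme parametrizing the subschemes of $X$ of length $k$ supported at a single (varying) point. Let $p:\mathcal Z\to X^{[k]}_0$ be the universal subscheme, and put $\lambda_k=\det p_*\OO_{\mathcal Z}$. We call a projective variety $X$ \emph{punctually ample} if $\lambda_k$ is ample on $X^{[k]}_0$ for some $k\geq2$. For $X$ smooth and $k=2$, this says that $\Omega^1_X$ is ample.

\begin{theorem}\label{thm:main}
Let $X$ be a punctually ample projective variety over a field $K$. Then, for every extension $L/K$ and every abelian tower $V_\infty$ over $L$, the set of non-constant rational maps $V_\infty\dashrightarrow X_L$ is finite.
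\end{theorem}

To prove Theorem \ref{thm:main} we reduce to the case where $V$ is a complex curve, and consider all holomorphic maps from its homology cover to $X$. To a cluster of $j$ nearby maps we attach a Vandermonde determinant. Punctual ampleness makes its logarithm subharmonic on average when $j=k$, with a lower bound given by the area of the maps. The main step (Lemma \ref{lem:monotone}) passes this bound from clusters of size $j+1$ to clusters of size $j$. For $j=1$ the determinant is constant, so non-isolated maps have average area zero. Theorem \ref{thm:degree} then gives finiteness.

We emphasize that we do \textbf{not} prove the most natural statement, namely that Theorem \ref{thm:product} holds for every Brody hyperbolic $X$. We cannot prove it even for all Brody hyperbolic surfaces. In that generality we obtain only Theorem \ref{thm:degree}.

\section{Proof of Theorem \ref{thm:degree}}

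We work over $\CC$ until further notice. We will use Bogomolov's instability theorem \cite{Bog}, and the theorems of Brody and Noguchi \cite{Brody,Nog}; see also \cite{Kob}.

\begin{theorem}[Bogomolov]\label{thm:bog}
Let $\mathcal F$ be a vector bundle of rank two on a smooth projective surface, with $c_1^2>4c_2$. Then there is an exact sequence $0\to\OO(A)\to\mathcal F\to I_\xi(B)\to0$, with $\xi$ finite, such that $(A-B)^2\geq c_1^2-4c_2$ and $A-B$ has positive degree on every ample divisor.
\end{theorem}

\begin{theorem}[Brody, Noguchi]\label{thm:brody}
Let $X$ be a Brody hyperbolic projective variety.
\begin{enumerate}
\item The holomorphic maps from the Poincar\'e disc to $X$ have uniformly bounded derivative. In particular, $\underline{\Hom}(Y,X)$ is projective for every smooth projective variety $Y$.
\item A projective variety has only finitely many surjective morphisms to $X$.
\end{enumerate}
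\end{theorem}

As such an $X$ contains no rational curve, every rational map from a smooth variety to $X$ is a morphism. The following lemma is in the spirit of Serrano's extension theorem \cite{Ser}, and we prove it by Reider's method \cite{Rei}.

\begin{lemma}[Extension]\label{lem:extend}
Let $X$ be as in Theorem \ref{thm:degree}, and let $D$ be a smooth curve on a smooth projective surface $Y$. If $f:D\to X$ has degree $e>0$ and $2N\delta e<D^2$, then $f$ is the restriction of a rational map $Y\dashrightarrow X$.
\end{lemma}

\begin{proof}
Put $n=D^2$, and note that $D$ is nef. We may assume that $f=(1:\phi_1:\dots:\phi_N)$. Let $\phi=\phi_i$ be non-constant, and write $\phi=s_1/s_0$, where $s_0,s_1$ generate a line bundle $\mathcal L$ on $D$ of degree at most $e$. The kernel $\mathcal F$ of $\OO_Y^2\to\mathcal L$ is a vector bundle with $c_1=-D$ and $c_2=\deg\mathcal L$.

By Theorem \ref{thm:bog}, it has a subsheaf $\OO(-A)$ with $(D-2A)^2\geq n-4e$ and $(D-2A)\cdot D\geq0$. The Hodge index theorem gives
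\[
(D-2A)\cdot D\geq\sqrt{n(n-4e)}\geq n-4e,
\]
so that $A\cdot D\leq2e$.

If a line bundle on $Y$ has degree less than $n$ on $D$, then no non-zero section of it vanishes on $D$, because $D$ is nef. The inclusion $\OO(-A)\subset\OO_Y^2$ is given by two sections $t_0,t_1$ of $\OO(A)$, not both zero, with $t_0s_0+t_1s_1=0$ on $D$. Hence neither vanishes on $D$, and $-t_0/t_1$ extends $\phi$.

Doing this for each $i$, we extend $f$ to a rational map $Y\dashrightarrow\PP^N$ given by sections of a line bundle of degree at most $2Ne$ on $D$. Each defining equation of $X$ pulls back to a section which vanishes on $D$, of a line bundle of degree at most $2N\delta e<n$ on $D$. This section is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Suppose that there is a morphism $D\to X$ of degree $e>0$ with $2N\delta e<|G|$. Since $G$ is abelian, the automorphisms $(z,w)\mapsto(w,z)$ and $(z,w)\mapsto(gz,g^{-1}w)$ of $D\times D$ generate a group of order $2|G|$. Let $Y$ be the minimal resolution of the quotient.

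Let $p\in D$ have trivial stabilizer in $G$. The stabilizer of $(z,p)$ is trivial unless $z\in Gp$, in which case it is generated by a reflection exchanging two local coordinates. It follows that the quotient is smooth along the image $D_p$ of $D\times\{p\}$, and that $D\to D_p$ is an isomorphism. The pull-back of $D_p$ is $\sum_g(D\times\{gp\}+\{gp\}\times D)$, which has self-intersection $2|G|^2$. Thus $D_p^2=|G|$.

Let $H$ be the reduced scheme of morphisms $D\to X$ of degree $e$. Let $\Sigma$ be the reduced scheme of symmetric morphisms $D\times D\to X$ having degree $e$ on the fibres. Both are projective. By Lemma \ref{lem:extend}, the restriction morphism
\[
r_p:\Sigma\to H,\qquad \Phi\mapsto\Phi(\cdot,p),
\]
is surjective for all but finitely many $p$.

Fix an irreducible component $H_0$ of $H$. Some irreducible component $\Sigma_0$ of $\Sigma$ satisfies $r_p(\Sigma_0)=H_0$ for infinitely many $p$. Now $H_0$ is Brody hyperbolic, as one sees by evaluating at points of $D$. By Theorem \ref{thm:brody}.(2), infinitely many of the maps $r_p|_{\Sigma_0}$ coincide. Hence $\Phi(z,w)$ is independent of $w$ for every $\Phi\in\Sigma_0$. By symmetry $\Phi$ is constant, which contradicts $e>0$.
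\end{proof}

\section{Random walks on abelian covers}

Let $V$ be the complement of $r+1\geq3$ points in a smooth projective curve $\overline V$ of genus $g$. Let $M\to V$ be the cover with group $\Gamma=H_1(V,\ZZ)$. We give $V$ and $M$ their complete hyperbolic metrics, with Laplacian $\Delta$. Integrals and the pairing $\langle\cdot,\cdot\rangle$ are taken with respect to area.

Choose a basis $(\gamma_i)$ of $\Gamma$ whose last $r$ elements are loops around punctures. Write $x=(x',x'')\in\ZZ^{2g}\times\ZZ^r=\Gamma$, and put
\[
\|x\|=(|x'|^4+|x''|^2)^{1/2},\qquad B_n=\{x\in\Gamma:\|x\|\leq n\},\qquad \alpha=g+r.
\]
Then $\|x-y\|^{1/2}$ is a metric, and $|B_n|$ is comparable to $n^\alpha$. For a probability measure $q$ and a function $u$ on $\Gamma$, we write $q*u(x)=\sum_yq(y)u(x+y)$. We will use L\'evy's inequality: a symmetric real random walk $(Y_t)$ satisfies $\Prob(\max_{s\leq t}Y_s>y)\leq2\Prob(Y_t>y)$ for $y\geq 0$.

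Our first lemma is a variant of the discretization of Furstenberg and Lyons--Sullivan \cite{LS,BL}, which we obtain by Nummelin's splitting trick \cite{Num}. The two different scalings in $\|x\|$ are familiar from the winding of geodesics around handles and cusps \cite{GLJ}.

\begin{lemma}[Discretization]\label{lem:discrete}
There are a small disc $O\subset M$, an integrable function $h\geq0$ on $M$, and a symmetric probability measure $\nu$ on $\Gamma$ with the following properties. We write $\overline U(x)$ for the mean of a function $U$ over $xO$.
\begin{enumerate}
\item The function $z\mapsto\sum_{x\in\Gamma}h(xz)$ is a positive constant.
\item Let $U\geq0$ be locally integrable, with $\Delta U\leq\phi$ as distributions for a bounded measurable function $\phi$. Then $\nu*\overline U(0)\leq\overline U(0)+\int_M\phi h$.
\item The random walk $(\xi_t)$ with step law $\nu$ and $\xi_0=0$ satisfies $\Prob(\xi_t=x)\leq C_0t^{-\alpha}$ for a constant $C_0$. Moreover, $\Prob(\max_{s\leq t}\|\xi_s\|>Rt)\to0$ as $R\to\infty$, uniformly in $t\geq1$.
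\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the operator which takes means over discs of radius one in the universal cover. It is symmetric and $\Gamma$-equivariant. Green's formula gives $P-1=\mathcal G\Delta$, where $\mathcal G$ is given on the universal cover by a non-negative integrable radial kernel supported in the unit disc.

Let $O$ have diameter less than one and disjoint translates, and let $\theta_x$ be the uniform probability density on $xO$. For small $\beta>0$, the symmetric operator
\[
QU=PU-\beta\sum_x\overline U(x)\theta_x
\]
satisfies $Q\geq P/2$ as kernels. Define
\[
H=\sum_{n\geq0}Q^n\theta_0,\qquad \nu(x)=\beta\overline H(x),\qquad h=\mathcal GH.
\]
The function $H$ has a positive lower bound on each compact set. Hence $\nu$ is everywhere positive, and it is symmetric because $Q$ is.

The decreasing limit $F=\lim Q^n1$ is $\Gamma$-invariant and satisfies $QF=F$. Integrating over $V$, which has finite area, we find $\overline F(0)=0$. Thus $\langle F,Q^n\theta_0\rangle=0$ for all $n$, and so $F=0$. Since $1-Q1=\beta\sum_x\theta_x$, we obtain $\beta\sum_xH(xz)=1$. This shows that $\nu$ is a probability measure, that $H$ and $h$ are integrable, and that (1) holds.

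In the situation of (2), we have $U\geq QU+\beta\sum_x\overline U(x)\theta_x-\mathcal G\phi$. Pairing with $Q^n\theta_0$ and summing over $n$ proves (2).

For (3), we first show that
\begin{equation}\label{eq:tail}
\nu(n\gamma_i)\gg n^{-2}\qquad(i>2g,\ n\geq1).
\end{equation}
A small neighbourhood of the corresponding puncture lifts to a half-plane $\{\operatorname{Im}z>y_0\}\subset M$. We may assume that $\gamma_i$ acts on it by $z\mapsto z+1$ and that it meets no translate of $O$. There $H=PH$, and $H$ is continuous. Put $z_0=3y_0\sqrt{-1}$, and let
\[
\Pi(z)=\operatorname{Im}(z-z_0)/|z-z_0|^2 .
\]
Let $W$ be the set of points with $\operatorname{Im}z>3y_0$ at distance more than two from $z_0$. Choose $c>0$ such that $c\Pi\leq H$ at the points of the half-plane whose distance from $z_0$ lies in $[1,2]$. The function $c\Pi-H$ has the mean value property for unit discs centred in $W$. It is non-positive on the parts of these discs outside $W$, and its upper limit as $|z|\to\infty$ is non-positive. By the maximum principle, $H\geq c\Pi$ on $W$.

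Thus $H\gg n^{-2}$ on $O'+n$, where $O'$ is a fixed disc high up in $W$. Choose $m$ with $\int_{O'}Q^m\theta_0>0$. As $H\geq Q^mH$, we have $\nu(n\gamma_i)\geq\beta\langle H,Q^m\theta_{n\gamma_i}\rangle$, and \eqref{eq:tail} follows.

By \eqref{eq:tail} and the positivity of $\nu$, there is $c>0$ such that the Fourier transform satisfies $|\widehat\nu(s)|\leq\exp(-c|s'|^2-c|s''|)$ on $[-\pi,\pi]^{2g+r}$. Fourier inversion gives the first assertion of (3).

For the second, fix $i$. We choose a smooth real function $a$ on $M$ with $a(xz)=a(z)+x_i$, and a smooth $\Gamma$-invariant function $b\geq0$, as follows. If $i\leq2g$, let $a$ be a primitive of a harmonic form on $\overline V$, and let $b=0$. If $i>2g$, we require that $a=m\operatorname{Re}z+\text{const}$ and $b=|m|\operatorname{Im}z$ near each puncture, where $m$ is the $i$th coordinate of the loop around that puncture.

For real $s$ with $|s|\leq1$, put $E=\exp(\sqrt{-1}sa-|s|b)$. In the first case $|\Delta E|\ll s^2$. In the second case $E$ is harmonic near the punctures, so that $|\Delta E|\ll|s|$. Apply (2) to $U=1-\operatorname{Re}E$, and let $\nu_i$ be the $i$th marginal of $\nu$. Since
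\[
\nu*\overline U(0)-\overline U(0)=(1-\widehat\nu_i(s))\,\langle\operatorname{Re}E,\theta_0\rangle
\]
and the last factor tends to $1$ as $s\to0$, we get $1-\widehat\nu_i(s)\ll s^2$ and $1-\widehat\nu_i(s)\ll|s|$, respectively. Now the standard estimate
\[
\Prob(|(\xi_t)_i|>2/s)\leq\frac1s\int_{-s}^s(1-\widehat\nu_i^{\,t})\leq\frac ts\int_{-s}^s(1-\widehat\nu_i)
\]
and L\'evy's inequality complete the proof.
\end{proof}

\begin{lemma}\label{lem:exit}
For every $\Lambda>0$ there are an integer $J\geq2$ and a number $\tau\in(0,1)$ with the following property. If $n$ is large, $m=\lceil\tau n\rceil$ and $x\in B_{n+1}$, then
\[
\sum_{m\leq t<Jm}\Prob\bigl(x+\xi_s\in B_n\text{ for all }m\leq s\leq t\bigr)\geq\Lambda m.
\]
\end{lemma}

\begin{proof}
Put $D_m(x)=(x'/\sqrt m,x''/m)$. For a Euclidean unit vector $\zeta\in\mathbb R^{2g+r}$, consider the symmetric real walk $Y_t=\zeta\cdot D_m\xi_t$. The following estimates use Lemma \ref{lem:discrete}.(3), and are uniform in $\zeta$.

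The number of $y\in B_{Rm}$ with $|\zeta\cdot D_my|\leq2c$ is $O_R((c+m^{-1/2})m^\alpha)$. We can therefore fix $c>0$ such that $\Prob(|Y_m|\leq2c)\leq1/2$ for large $m$. By symmetry, $\Prob(Y_m>2c)\geq1/4$.

For $t\geq m$, the variable $Y_t$ lies with probability at least $1/2$ in a union of $O(t/m)$ intervals of length $c$. As $Y_{2t}$ is distributed as the difference of two independent copies of $Y_t$, the Cauchy--Schwarz inequality gives $\Prob(|Y_{2t}|\leq c)\gg m/t$. By L\'evy's inequality,
\[
\Prob\bigl(\min_{s\leq2t}Y_s\geq-c\bigr)\geq\Prob(|Y_{2t}|\leq c)\gg m/t.
\]
By independence of increments, the event $A_t=\{Y_s>c\text{ for }m\leq s\leq t\}$ has probability $\gg m/t$. Choose $J$ such that $\sum_{m\leq t<Jm}\Prob(A_t)\geq(\Lambda+1)m$. Then choose $R$ such that $A=\{\max_{s\leq Jm}\|\xi_s\|\leq Rm\}$ has probability at least $1-1/J$. We obtain
\[
\sum_{m\leq t<Jm}\Prob(A_t\cap A)\geq\Lambda m.
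\]

It remains to choose $\tau$, and then $\zeta$ in terms of $x$, so that $x+\xi_s\in B_n$ on $A_t\cap A$ for $m\leq s\leq t$. Put $\sigma=m/n$, $p=D_nx$ and $v=D_m\xi_s$. On $A$ we have $\|v\|\leq R$, and hence
\[
\|D_n(x+\xi_s)\|^2=\|p\|^2+\ell\cdot v+O_R(\sigma|p'|^2+\sigma^2),
\qquad \ell=(4\sqrt\sigma|p'|^2p',\,2\sigma p'').
\]
If $\|p\|^2<1/2$, this is at most $1$ for small $\tau$, whatever $\zeta$ is.

Otherwise $|p''|\geq1/2$ or $|p'|^4\geq1/4$, so that $|\ell|\geq\sigma$. Since also $|\ell|\geq\sqrt\sigma|p'|^3$, we have $|\ell|\geq\sigma^{2/3}|p'|^2$. The error term is thus $O_R(\sigma^{1/3}|\ell|)$. Take $\zeta=-\ell/|\ell|$. On $A_t\cap A$ the displayed quantity is at most $1+3/n-c|\ell|+O_R(\sigma^{1/3}|\ell|)$. This is at most $1$ if $\tau$ is small and $n$ is large.
\end{proof}

We deduce a discrete form of Hopf's boundary lemma which tolerates an error of small mean.

\begin{lemma}[Propagation]\label{lem:hopf}
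For all $c,C>0$ there are $\eta>0$ and $n_0$ with the following property. Let $0\leq w\leq u$ be real functions on $\Gamma$ with $\nu*u\leq u+C$. Let $n\geq n_0$, and suppose that
\[
w-\nu*w\geq c-e\quad\text{on }B_n,\qquad\text{where } e\geq0\text{ and }\sum_{B_n}e\leq\eta|B_n|.
\]
Then $u\geq\eta n$ on $B_{n+1}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:exit} with $\Lambda=(C+2)/c$, and let $x\in B_{n+1}$. Let $T$ be the minimum of $Jm$ and the first time $t\geq m$ at which $x+\xi_t\notin B_n$. Since $\mathbb E\,u(x+\xi_t)\leq u(x)+Ct$, all the expectations below are finite. Optional stopping and $w\geq0$ give
\begin{align*}
u(x)+Cm\geq\mathbb E\,w(x+\xi_m)
&\geq\mathbb E\sum_{m\leq t<T}(w-\nu*w)(x+\xi_t)\\
&\geq c\Lambda m-Jm\cdot C_0m^{-\alpha}\cdot\eta|B_n|.
\end{align*}
As $m\geq\tau n$, the last term is at most $m$ for a suitably small $\eta\leq\tau$. Then $u(x)\geq m\geq\eta n$.
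\end{proof}

\section{Proof of Theorems \ref{thm:omega}, \ref{thm:product} and \ref{thm:main}}

Let $X$ be a complex projective variety of positive dimension such that $\lambda_k$ is ample on $X_0^{[k]}$. Embed $X$ in the space $\PP(E)$ of lines in a hermitian vector space $E$, with its Fubini--Study metric. The support map $s:X^{[k]}_0\to X$ is a morphism, being given in affine charts by the barycentre. Riemann--Roch over curves in $X_0^{[k]}$ gives the numerical equivalence
\begin{equation}\label{eq:twist}
\det p_*\OO_{\mathcal Z}(d)\equiv\lambda_k+kd\,s^*\OO(1).
\end{equation}

For distinct points $x_1,\dots,x_j$ of $X$ with $j\leq k$, represented by unit vectors $v_i$, define
\[
U(x_1,\dots,x_j)=-\log\bigl|v_1^{\otimes(k-1)}\wedge\dots\wedge v_j^{\otimes(k-1)}\bigr|,
\qquad U^\circ(x_1,x_2)=-\log|v_1\wedge v_2|.
\]
Then $U(x_1)=0$, and for $j<k$ we have
\begin{equation}\label{eq:add}
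0\leq U(x_1,\dots,x_{j+1})-U(x_1,\dots,x_j)\leq\sum_{i\leq j}U^\circ(x_i,x_{j+1}).
\end{equation}
Indeed, the middle term is minus the logarithm of the distance from $v_{j+1}^{\otimes(k-1)}$ to the span of the preceding tensors. Choose linear forms $l_i$ of norm one with $l_i(v_i)=0$ and $|l_i(v_{j+1})|=|v_i\wedge v_{j+1}|$. To bound that distance from below, evaluate the tensor product of $l_1,\dots,l_j$ and $k-1-j$ copies of the form dual to $v_{j+1}$.

\begin{lemma}\label{lem:metric}
There are a bounded function $\psi\geq0$ on $k$-tuples of distinct points of $X$, a neighbourhood $\Omega$ of the small diagonal of $X^k$, and constants $c_1,C_1>0$ with the following property. Let $S=(f_1,\dots,f_k)$ be distinct holomorphic maps to $X$ from a connected Riemann surface with a conformal metric. Then $\Delta((U+\psi)\circ S)\leq\phi$ for a continuous function $\phi$ such that
\[
\phi\leq C_1\sum_i|df_i|^2\quad\text{everywhere},\qquad \phi\leq-c_1|df_1|^2\quad\text{on }S^{-1}(\Omega).
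\]
\end{lemma}

\begin{proof}
Let $A=\PP(E)^k\times\PP(\bigwedge^kE^{\otimes(k-1)})$, and let $\omega_1,\dots,\omega_k,\omega$ be the Fubini--Study forms of its factors. Let $\widehat X\subset A$ be the closure of the graph of the above wedge product, and let $\widehat X_0$ be its part above the small diagonal. The line bundle $\mathcal L=\OO(1-k,\dots,1-k,1)$ has curvature $\Theta=\omega-(k-1)\sum\omega_i$.

Forms of degree $k-1$ separate subschemes of length $k$. Hence the wedge product extends to a morphism on the Hilbert scheme, under which $\OO(1)$ pulls back to $\det p_*\OO_{\mathcal Z}(k-1)$. Together with $s$, this gives a morphism $X^{[k]}_0\to A$. Its image contains $\widehat X_0$, by properness of the Hilbert scheme. By \eqref{eq:twist}, the pull-back of $\mathcal L$ is numerically $\lambda_k$. The morphism is thus finite, and $\mathcal L$ is ample on $\widehat X_0$.

A class which is K\"ahler on a compact analytic subset has a smooth representative which is positive near that subset \cite[Proposition~3.3]{DP}. So there is a smooth function $\varphi$ on $A$ with $\Theta+dd^c\varphi>0$ near $\widehat X_0$, where $dd^c=\frac{\sqrt{-1}}{\pi}\partial\overline\partial$. Choose a smooth function $0\leq\chi\leq1$ on $\PP(E)^k$, equal to $1$ near the small diagonal of $X^k$, such that this positivity holds at all points of $\widehat X$ above the support of $\chi$.

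Put $\Theta'=\Theta+dd^c(\chi\varphi)$. This form is positive near $\widehat X_0$. At every point of $\widehat X$ it is positive on the tangent space of the last factor. By compactness, $\Theta'\geq-C\sum\omega_i$ along $\widehat X$ for some $C$.

Let $\psi=\sup(\chi\varphi)-\chi\varphi$. The map $S$ lifts to a holomorphic map $\widehat S$ to $\widehat X$, and the Poincar\'e--Lelong formula gives $dd^c((U+\psi)\circ S)\leq-\widehat S^*\Theta'$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:hyperbolic}
The variety $X$ is Brody hyperbolic.
\end{lemma}

\begin{proof}
Otherwise Brody's reparametrization lemma \cite{Brody} gives a non-constant $f:\CC\to X$ with bounded derivative. For small distinct $z_1,\dots,z_k$, the maps $f_i(z)=f(z+z_i)$ are distinct, and $S=(f_1,\dots,f_k)$ takes values in $\Omega$. Then $(U+\psi)\circ S$ is a non-negative superharmonic function on $\CC$, hence constant. Lemma \ref{lem:metric} now gives $df_1=0$, a contradiction.
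\end{proof}

We return to the notation of Section 3. By Theorem \ref{thm:brody}.(1), the space $\HH$ of holomorphic maps $M\to X$ is compact for locally uniform convergence, and $|df|$ is uniformly bounded for $f\in\HH$. Fix a metric $\dist$ on $\HH$ inducing this topology. The group $\Gamma$ acts by $(xf)(z)=f(xz)$. The set $\HH'$ of non-isolated points is compact and invariant, and it contains the constant maps. Define a continuous function on $\HH$ by
\[
a(f)=c_1\int_Mh\,|df|^2.
\]

For $1\leq j\leq k$, let $\mathcal S_j$ be the set of tuples $S=(f_1,\dots,f_j)$ of distinct elements of $\HH$ with $f_1\in\HH'$. It contains tuples of arbitrarily small diameter. For such $S$, and for $f\neq f'$ in $\HH$, we define functions on $\Gamma$ by
\[
u_S=\overline{U\circ S},\qquad u_{f,f'}=\overline{U^\circ(f,f')},\qquad
b_S(x)=u_S(x)-\nu*u_S(x)-a(xf_1).
\]
Note that $b_S(x)=b_{xS}(0)$. By the Poincar\'e--Lelong formula, the Laplacians of $U\circ S$ and $U^\circ(f,f')$ are uniformly bounded above. Lemma \ref{lem:discrete}.(2) thus gives a constant $C_2$ such that
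\begin{equation}\label{eq:upper}
\nu*u_S\leq u_S+C_2,\qquad \nu*u_{f,f'}\leq u_{f,f'}+C_2.
\end{equation}
In particular, the functions $b_S$ are finite and uniformly bounded below.

For a finitely supported probability measure $q$ on $\Gamma$, put
\[
\kappa_j(q)=\lim_{\varepsilon\to0}\ \inf\{q*b_S(0):S\in\mathcal S_j,\ \diam S<\varepsilon\},
\qquad \kappa_j=\sup_q\kappa_j(q)\in(-\infty,\infty].
\]
Each element of $\Gamma$ acts uniformly continuously on $\HH$. Hence $\kappa_j(q*q')$ is at least $\kappa_j(q)$ and at least $\kappa_j(q')$.

\begin{lemma}\label{lem:top}
We have $\kappa_k\geq0$.
\end{lemma}

\begin{proof}
Put $u^\sharp_S=\overline{(U+\psi)\circ S}$. When $\diam S$ is small enough, $S^{-1}(\Omega)$ contains any given compact subset of $M$. Since $h$ is integrable, Lemmas \ref{lem:discrete}.(2) and \ref{lem:metric} give, for each $x\in\Gamma$,
\[
\liminf_{\diam S\to0}\bigl(u^\sharp_S(x)-\nu*u^\sharp_S(x)-a(xf_1)\bigr)\geq0.
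\]
As $|u_S^\sharp-u_S|\leq\sup\psi$, it follows that $\kappa_k(q)\geq-(\sup\psi)\,\|q-q*\nu\|_{\ell^1}$. The right-hand side tends to zero when $q$ is the uniform measure on a growing cube.
\end{proof}

The next lemma is the main step. If adding a map to a cluster increased $\kappa$, then Lemma \ref{lem:hopf} would keep the new map close to the cluster on larger and larger sets.

\begin{lemma}[Monotonicity]\label{lem:monotone}
For $1\leq j<k$, we have $\kappa_{j+1}\leq\kappa_j$.
\end{lemma}

\begin{proof}
Suppose that $\kappa_{j+1}>\kappa_j+c$ with $c>0$; in particular, $\kappa_j$ is finite. Let $\eta$ and $n_0$ be given by Lemma \ref{lem:hopf} for $c$ and $kC_2$.

\emph{Step 1: the constants.} By the Vitali covering lemma there is a constant $C_3$ such that, for every summable $e\geq0$ on $\Gamma$,
\begin{equation}\label{eq:maximal}
\#\Bigl\{x:\sum_{x+B_n}e>\eta|B_n|\text{ for some }n\geq1\Bigr\}\leq\frac{C_3}{\eta}\sum_\Gamma e.
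\end{equation}
Fix $\delta>0$ such that $2C_3\delta|B_{4n}|<\eta|B_n|$ for all $n\geq1$. By convolving two measures, we find $q$ with $\kappa_j(q)>\kappa_j-\delta$ and $\kappa_{j+1}(q)>\kappa_j+c$. Choose $\varepsilon>0$ such that all $S\in\mathcal S_j$ and $S'\in\mathcal S_{j+1}$ of diameter less than $3\varepsilon$ satisfy
\begin{equation}\label{eq:close}
q*b_S(0)\geq\kappa_j-\delta,\qquad q*b_{S'}(0)\geq\kappa_j+c.
\end{equation}

For each $\rho>0$ there is a number $T(\rho)$ such that
\begin{equation}\label{eq:far}
\dist(f,f')\geq\rho\quad\Longrightarrow\quad k\,(q*u_{f,f'})(0)\leq T(\rho).
\end{equation}
Indeed, these pairs form a compact set. Moreover, if holomorphic vector functions $F_n$ converge locally uniformly to a limit which is not identically zero, then $\log|F_n|$ is locally bounded in $L^1$.

Choose $n_1\geq n_0$ with $\eta n_1>T(\varepsilon)$. As $\HH'$ is compact and consists of non-isolated points, there is $\rho\in(0,\varepsilon)$ such that each $f\in\HH'$ admits an $f'\in\HH$ with
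\begin{equation}\label{eq:neighbour}
\dist(f,f')>2\rho,\qquad \dist(xf,xf')<2\varepsilon\quad\text{for all }x\in B_{n_1}.
\end{equation}
Finally, choose $n_2\geq n_1$ with $\eta n_2>T(\rho)$, and put $W=B_{4n_2}$. Note that $W\supset B_{n_2}+B_{n_2}$.

\emph{Step 2: a nearly extremal cluster.} Let $q_W$ be the uniform measure on $W$. Since $\kappa_j(q*q_W)\leq\kappa_j$, there is $S\in\mathcal S_j$ with $\diam(xS)<\rho$ for all $x\in W$ and with $q_W*q*b_S(0)\leq\kappa_j+\delta$. By \eqref{eq:close}, the function
\[
e=q*b_S-\kappa_j+\delta
\]
is non-negative on $W$, and its sum over $W$ is at most $2\delta|W|$.

Apply \eqref{eq:maximal} to $e1_W$. By the choice of $\delta$, some $x_0\in B_{n_2}$ lies outside the set counted there. Replace $S$ by $x_0S$, and $e$ by the corresponding translate. We now have
\begin{equation}\label{eq:good}
\diam(xS)<\rho\text{ and }e(x)\geq0\quad(x\in B_{n_2}),\qquad \sum_{B_n}e\leq\eta|B_n|\quad(1\leq n\leq n_2).
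\end{equation}

\emph{Step 3: adding a map.} Write $S=(f_1,\dots,f_j)$, and choose $f'$ as in \eqref{eq:neighbour} for $f=f_1$. Then $\dist(f_i,f')>\rho$ for all $i$, so that $S'=(f_1,\dots,f_j,f')$ lies in $\mathcal S_{j+1}$. Put
\[
w=q*(u_{S'}-u_S),\qquad u=\sum_{i\leq j}q*u_{f_i,f'}.
\]
By \eqref{eq:add} and \eqref{eq:upper}, we have $0\leq w\leq u$ and $\nu*u\leq u+kC_2$.

Let $n_1\leq n\leq n_2$, and suppose that $\dist(xf_1,xf')<2\varepsilon$ for all $x\in B_n$. This holds for $n=n_1$. Then $\diam(xS')<3\varepsilon$ for $x\in B_n$, and \eqref{eq:close} gives
\[
w-\nu*w=q*b_{S'}-q*b_S\geq c-e\qquad\text{on }B_n.
\]
By \eqref{eq:good} and Lemma \ref{lem:hopf}, we have $u\geq\eta n>T(\varepsilon)$ on $B_{n+1}$. By \eqref{eq:far}, each $x\in B_{n+1}$ then satisfies $\dist(xf_i,xf')<\varepsilon$ for some $i$. If $n<n_2$, it follows from \eqref{eq:good} that $\dist(xf_1,xf')<2\varepsilon$ on $B_{n+1}$.

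By induction we reach $n=n_2$, and conclude that $u(0)\geq\eta n_2>T(\rho)$. This contradicts \eqref{eq:far}, since $\dist(f_i,f')>\rho$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that there is an infinite sequence of distinct non-constant maps. This sequence, the tower and $X$ are defined over a countable field, so we may assume that $K=L=\CC$. Shrinking $V$, we may assume that it is smooth and affine. By Lemma \ref{lem:hyperbolic}, our maps are then morphisms.

If $\dim V>1$, replace $V$ by a very general hyperplane section. By Bertini's theorem, its preimage in each $V_n$ is smooth and irreducible, and the countably many maps stay distinct and non-constant. Repeating this and removing three points, we may assume that $V$ is a curve as in Section 3. Choose compatible covering maps $M\to V_n$. Our maps become distinct elements of $\HH$ with finite $\Gamma$-orbits.

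Let $f$ be one of them, defined on $V_n$. Let $D$ be the smooth compactification of $V_n$, and let $G$ be the Galois group of $V_n\to V$. By Lemma \ref{lem:discrete}.(1), the mean of $a$ over the orbit of $f$ is a fixed positive multiple of $|G|^{-1}\int_{V_n}|df|^2$, hence of $|G|^{-1}\deg_Df^*\OO(1)$. By Theorem \ref{thm:degree}, this mean is at least a constant $\delta_0>0$ independent of $f$ and $n$.

On the other hand, $\kappa_1\geq\kappa_k\geq0$ by Lemmas \ref{lem:top} and \ref{lem:monotone}. As $u_S=0$ for $S\in\mathcal S_1$, this gives a measure $q$ such that the continuous function
\[
a_q(f)=\sum_xq(x)a(xf)
\]
is less than $\delta_0$ on $\HH'$. The set $\{a_q\geq\delta_0\}\subset\HH$ is compact and consists of isolated points, so it is finite. The functions $a$ and $a_q$ have the same mean on any finite orbit. Thus each of our orbits meets this finite set, and there are only finitely many maps in our sequence. This is a contradiction.
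\end{proof}

We now turn to the applications. The fact that general hypersurfaces of large degree are punctually ample is proved in the next section.

\begin{proof}[Proof of Theorem \ref{thm:omega}]
The scheme $X_0^{[2]}$ is the bundle of rank one quotients of $\Omega^1_X$, and $\lambda_2=\OO(1)$. So Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Let $\pi:X_{\overline L}\to\prod X_i$ be the finite morphism, and let $d$ bound the cardinality of its fibres. Each $X_i$ is punctually ample. By Theorem \ref{thm:main} over $\overline L$, there is an $m$ such that all rational maps from the tower to $\prod X_i$ come from $V_m$.

Let $G$ be the Galois group of $\overline L(V_\infty)/\overline L(V_m)$. Its orbits on $X(\overline L(V_\infty))$ lie in fibres of $\pi$, so the subgroup of $d!$th powers acts trivially. This subgroup is open, because $G$ is abelian and topologically finitely generated. Hence all these points are defined over one field $\overline L(V_n)$. As the levels are geometrically integral, $L(V_\infty)\cap\overline L(V_n)=L(V_n)$. This proves the first assertion.

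If $L$ is finitely generated, embed $\overline L$ in $\CC$. Then $X_\CC$ is Brody hyperbolic by Lemma \ref{lem:hyperbolic}. The second assertion follows by applying to $V_n$ the theorem of Javanpeykar recalled at the start of the introduction.
\end{proof}

\section{General hypersurfaces}

We adapt the construction in Brotbek's proof of the hyperbolicity of general hypersurfaces \cite{Brotbek}. The equations and the map to a Grassmannian are his. We use arbitrary punctual subschemes in place of jets of curves.

\begin{proposition}\label{prop:hyp}
Let $N\geq2$. If $d$ is large and $X\subset\PP^N$ is a general hypersurface of degree $d$, then $\lambda_N$ is ample on $X^{[N]}_0$.
\end{proposition}

\begin{proof}
Put $\mathcal P=(\PP^N)^{[N]}_0$. The pairs $(Z,X)$ with $Z\in\mathcal P$ and $Z\subset X$ form a projective family, defined over $\mathbb Q$, over the space of hypersurfaces. Ampleness is an open condition in projective families. It therefore suffices to find one complex hypersurface, possibly singular, with the required property.

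Put $\delta=\dim\mathcal P+N$, and write $d=e+(r+N)\delta$ with $N\leq e<N+\delta$. We take
\[
X:\quad\sum_{|I|=\delta}a_I\,z^{(r+N)I}=0,
\]
where $z=(z_0,\dots,z_N)$ and the $a_I$ are general forms of degree $e$. In particular, $X$ contains no coordinate point.

Let $Z\in\mathcal P$ have support $x$, put $J=\{j:z_j(x)\neq0\}$, and assume that $|J|\geq2$. Let $W_J$ be the space of forms of degree $\delta$ in variables $(T_j)_{j\in J}$. After trivializing $\OO(1)$ near $x$, define
\[
\Psi_Z=\sum_{\operatorname{supp}I\subset J}\frac{(a_Iz^{(r+N)I})|_Z}{z(x)^{rI}}\,T^I\ \in\ \OO_Z\otimes W_J.
\]
A basis of $\OO_Z$ turns $\Psi_Z$ into an $N$-tuple of forms on $\PP^{|J|-1}$. Since $e\geq N$ and the monomials involved are units on $Z$, the linear map $(a_I)\mapsto\Psi_Z$ is surjective.

The linearly dependent $N$-tuples have codimension $\dim W_J-N+1\geq\delta+2-N$. The $N$-tuples with infinitely many common zeros have codimension at least $\delta+1$. Indeed, as $|J|-1\leq N$, one of the forms must then vanish on a positive-dimensional component of the zero locus of its predecessors, and this imposes at least $\delta+1$ conditions. Both codimensions exceed $\dim\mathcal P$. So, for general $(a_I)$, every $\Psi_Z$ consists of independent forms with finitely many common zeros.

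Let $\mathbb G$ be the Grassmannian of $N$-dimensional subspaces of $W_J$. Let $\mathcal Y\subset\mathbb G\times\PP^{|J|-1}$ be the universal common zero locus, with projection $\pi$ to $\mathbb G$. Let $\mathbb G^\circ$ be the open set over which $\pi$ is finite. Choose $C>0$, depending only on $N$, such that $\pi_*\OO_{\mathcal Y}(C,-1)$ is globally generated for every $J$. Then global sections generate $\OO_{\mathcal Y}(C,-1)$ over $\mathbb G^\circ$. Hence this bundle has non-negative degree on every curve in $\mathcal Y$ meeting $\pi^{-1}(\mathbb G^\circ)$.

Now let $B\to X_0^{[N]}$ be a morphism from a smooth projective curve, with family $p:\mathcal Z\to B$ and support map $x:B\to X$. Put $A=x^*\OO(1)$, and let $J$ be the set of $j$ such that $z_j(x)$ is not identically zero. Then $|J|\geq2$. Locally on $\mathcal Z$ we have $(z_j-z_j(x))^N=0$, because this holds at the generic point of $B$ and $p$ is flat. Thus $z_j^{r+N}$ is divisible by $z_j(x)^r$, and it vanishes for $j\notin J$. The coefficients of $\Psi_{\mathcal Z}$ are therefore regular sections of
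\[
\mathcal E=p_*\OO_{\mathcal Z}(d)\otimes A^{-r\delta}.
\]

These sections generically generate $\mathcal E$, so they define a morphism $B\to\mathbb G$ of degree at most $\deg\mathcal E$. Its image meets $\mathbb G^\circ$. The equation of $X$ says that $(z_j(x)^r)_{j\in J}$ is a common zero of $\Psi_{\mathcal Z}$, so this morphism lifts to $\mathcal Y$. By the choice of $C$ and by \eqref{eq:twist},
\[
r\deg A\leq C\deg\mathcal E=C\bigl(\deg_B\lambda_N+N(e+N\delta)\deg A\bigr).
\]
If $d$, and hence $r$, is large in terms of $N$, we get $\deg_B\lambda_N\geq\deg A$. Thus $\lambda_N-s^*\OO(1)$ is nef.

Finally, $\det p_*\OO_{\mathcal Z}(m)$ is ample on $X_0^{[N]}$ for large $m$, by the construction of the Hilbert scheme. By \eqref{eq:twist},
\[
(Nm+1)\lambda_N\equiv Nm\,(\lambda_N-s^*\OO(1))+\det p_*\OO_{\mathcal Z}(m),
\]
and so $\lambda_N$ is ample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
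Combine Proposition \ref{prop:hyp} with Theorem \ref{thm:main}.
\end{proof}

\end{document}
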